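\documentclass[amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{Div}}

\begin{document}

\title{Exact Black Hole Membrane from Boundary Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The membrane paradigm treats a black hole horizon as a viscous fluid. We construct a real, local and covariant action of scalar fields on the horizon whose energy-momentum tensor is exactly that of this fluid, for every smooth vacuum horizon in three or more spacetime dimensions, stationary or not. The only coupling is Newton's constant, and the field equations give the nonlinear Raychaudhuri and Damour equations. The action contains a one-parameter family of scalars. We prove that infinitely many fields are necessary: in four or more dimensions, no local action with finitely many fields has the shear stress of the membrane. In three dimensions a single scalar is enough.
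\end{abstract}
\keywords{Membrane paradigm; Boundary scalar fields; Energy-momentum tensor; Shear viscosity}
\maketitle

\section{Introduction}

For observers who stay outside a black hole, the horizon can be replaced by a viscous, conducting fluid \cite{damour,price}. The Einstein equations along the horizon then become balance laws: the Raychaudhuri equation for the energy and the Damour equation for the momentum. The energy-momentum tensor of this membrane is the null version of the Brown-York tensor \cite{cfss}.

Action principles for the membrane have been sought in several ways. Parikh and Wilczek \cite{pw} obtain the tensor from a surface term that cancels the boundary variation of the exterior action, so their membrane has no fields of its own. Eling \cite{eling} found an action for the reparametrization mode of the horizon. It gives the Raychaudhuri equation exactly in two and three spacetime dimensions, but only approximately in higher ones. A recent classification of fluids on null hypersurfaces \cite{have} treats ideal fluids. Viscosity is usually included by doubling both the fields and the metric \cite{cgl}. The derivation of such a Schwinger-Keldysh action from gravity in \cite{bdd} reaches quadratic order in the amplitude and first order in derivatives.

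Wang \cite{wang} asked whether the membrane tensor is simply the energy-momentum tensor of a scalar field living on the horizon, and proposed an action for that field. Its couplings are fitted to each stationary black hole, it is not covariant, and we will see that it has no shear stress. In this paper we settle the question. No local action with finitely many fields can give the shear stress (Theorem \ref{nogo}). An action with a one-parameter family of scalars gives the entire tensor and the entire membrane dynamics, with no expansion in amplitude or derivatives (Theorem \ref{main}). In three spacetime dimensions, where there is no shear, one scalar does the same (Theorem \ref{three}).

Several ingredients come from earlier work. Our clock field is close to the mode of \cite{eling} and to the dressing time of \cite{cfl}. Comoving labels with Lagrange multipliers are standard in fluid actions \cite{brown}. Producing friction with a semi-infinite string is due to Lamb \cite{lamb}. It was extended to continuous media in \cite{figotin} and to curved configuration spaces in \cite{ms,brs}. Theorem \ref{nogo} descends from Bauer's result on damped linear systems \cite{bauer} and from the self-adjointness criterion for Hamiltonian control systems \cite{crouch}. The absence of viscosity in the standard fluid action was noted in \cite{bbr}. To our knowledge, both the exact horizon action and the obstruction for an arbitrary finite set of fields are new.

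Section II states the obstruction and builds the action one term at a time. Section III applies it to BTZ and Kerr black holes, and Section IV concludes. The proofs are in the appendices.

\section{Energy-momentum tensor from scalar fields}

\subsection{The membrane tensor}

Let $\mathcal H=[v_0,v_1]\times\Sigma$ be a smooth portion of a horizon in $d+2$ spacetime dimensions, with $\Sigma$ compact. Its intrinsic geometry consists of a degenerate metric $q_{ab}$ and a generator $\ell^a$, with $q_{ab}\ell^b=0$. In adapted coordinates $(v,x^A)$,
\begin{equation}
\ell=\partial_v,\qquad q=\gamma_{AB}\,dx^Adx^B,\qquad \epsilon=\Omega\,dv\,d^dx,\qquad \Omega=\sqrt{\det\gamma},
\end{equation}
where $\epsilon$ is the volume element. A dot denotes $\partial_v$, and $D_A$ is the covariant derivative of $\gamma_{AB}$. The shear and expansion are given by $K_{AB}=\frac12\dot\gamma_{AB}=\sigma_{AB}+\theta\gamma_{AB}/d$. The embedding in spacetime defines the surface gravity $\kappa$ and the rotation form $\omega_A$ through $\nabla_\ell\ell=\kappa\ell$ and $\nabla_A\ell=K^B{}_A\partial_B+\omega_A\ell$.

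The membrane tensor is $t^a{}_b=[(\kappa+\theta)\delta^a_b-\nabla_b\ell^a]/8\pi G$ \cite{cfss}. Its components are
\begin{equation}\label{t}
t^v{}_v=\frac{\theta}{8\pi G},\qquad t^A{}_v=0,\qquad t^v{}_A=-\frac{\omega_A}{8\pi G},\qquad
t^A{}_B=\frac{(\kappa+\theta)\delta^A_B-K^A{}_B}{8\pi G}.
\end{equation}
The last one is the viscous stress
\begin{equation}
t_{AB}=p\gamma_{AB}-2\eta\sigma_{AB}-\zeta\theta\gamma_{AB},\qquad
p=\frac{\kappa}{8\pi G},\quad \eta=\frac1{16\pi G},\quad \zeta=-\frac{d-1}{8\pi Gd}.
\end{equation}
The energy density $-\theta/8\pi G$ is nonzero on an expanding horizon.

Define the divergence
\begin{equation}
\Div_b\,t=\Omega^{-1}\partial_a(\Omega\,t^a{}_b)-\tfrac12t^{AB}\partial_b\gamma_{AB}.
\end{equation}
In vacuum, with any cosmological constant, the Einstein equations along $\mathcal H$ are $\Div_b\,t=0$ \cite{damour,cfss}. Written out, they are the Raychaudhuri and Damour equations
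\begin{equation}\label{RD}
\dot\theta-\kappa\theta+K_{AB}K^{AB}=0,\qquad
\dot\omega_A+\theta\omega_A=D_A(\kappa+\theta)-D_BK^B{}_A .
\end{equation}
We regard $(q,\ell)$ as the background on which the membrane lives, and $(\kappa,\omega_A)$ as its state.

The energy-momentum tensor of an action is its response to the background. Every variation of $(q,\ell)$ can be written with a matrix field $\Lambda^a{}_b$ as
\begin{equation}\label{Lam}
\delta q_{ab}=\Lambda^c{}_aq_{cb}+\Lambda^c{}_bq_{ac},\qquad \delta\ell^a=-\Lambda^a{}_b\ell^b,\qquad \delta\epsilon=\Lambda^a{}_a\,\epsilon .
\end{equation}
We define $T^a{}_b$ by
\begin{equation}\label{Tdef}
\delta S=\int\epsilon\;T^b{}_a\Lambda^a{}_b .
\end{equation}
If only $\gamma_{AB}$ is varied, this is the usual $\delta S=\frac12\int\epsilon\,T^{AB}\delta\gamma_{AB}$. All variations have compact support. Our goal is an action with $T^a{}_b=t^a{}_b$.

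\subsection{Finitely many fields are not enough}

The action of \cite{wang} uses an effective Lorentzian metric $g$, with $X=-g^{ab}\partial_a\phi\,\partial_b\phi$ and $u_a=\partial_a\phi/\sqrt X$. The term meant to give the viscosities is proportional to
\begin{equation}
\int(-g)X^{3/2}\nabla_au^a=\int\sqrt{-g}\,X^{3/2}\,\partial_a(\sqrt{-g}\,u^a).
\end{equation}
Like the other terms of that action, it depends on the metric only through $\sqrt{-g}$ and $g^{ab}\partial_b\phi$. A traceless variation orthogonal to $u$ changes neither, so the shear stress vanishes. The same is known for kinetic gravity braiding \cite{psv}. The shear term in \cite{wang} appears only if the connection is held fixed in the variation.

Adding more terms or more fields does not help.

\begin{theorem}\label{nogo}
Let $d\ge2$ and $\eta\ne0$. Let the Lagrangian be any smooth function of the position, of $\gamma_{AB}$, of finitely many fields, and of finitely many derivatives of these. Consider the law
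\begin{equation}\label{law}
T^{AB}-\tfrac1d\gamma^{AB}T^C{}_C=-2\eta\sigma^{AB}.
\end{equation}
Fix a smooth metric $\gamma_{AB}$ and an interior point $z_0$ of $\mathcal H$.

(i) There are deformations of $\gamma_{AB}$ on which no smooth solution of the field equations near $z_0$ obeys (\ref{law}). They can be taken to preserve $\Omega$, to be supported in any given neighbourhood of $z_0$, and to be arbitrarily small in $C^\infty$.

(ii) About any smooth solution that obeys (\ref{law}), there is a traceless linear perturbation of $\gamma_{AB}$ for which no smooth solution of the linearized field equations near $z_0$ obeys the linearization of (\ref{law}).
\end{theorem}

The proof is in Appendix \ref{appB}. We assume no symmetry, no boundary condition and no well-posedness. Gauge fields, Lagrange multipliers and fixed structures such as an effective metric are all allowed. Schwinger-Keldysh actions escape the theorem because they read the stress from a second metric.

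The geometries in the theorem are ones that a membrane must describe. If $\theta(z_0)\neq0$, a small deformation of a vacuum horizon as in (i) again solves (\ref{RD}): the first equation gives $\kappa$, and the second can then be integrated for $\omega_A$. On a stationary horizon, the perturbations in (ii) satisfy the linearized Raychaudhuri equation, because the shear enters it quadratically.

\subsection{The action}

First we introduce a scalar clock $V$ with $\ell^a\partial_aV>0$, and the action
\begin{equation}\label{S1}
S_1=\frac1{8\pi G}\int\epsilon\;\ell^a\partial_a\ln(\ell^b\partial_bV).
\end{equation}
This is the integral of a surface gravity written through a reparametrization field, as in \cite{eling}. Up to a boundary term it equals $-\int\epsilon\,\theta\ln\dot V/8\pi G$. With $w_A=\partial_AV/\dot V$, it gives
\begin{equation}\label{T1}
8\pi G\,T^v{}_v=\theta,\qquad 8\pi G\,T^A{}_B=\frac{\ddot V}{\dot V}\,\delta^A_B,\qquad 8\pi G\,T^v{}_A=-\partial_A\ln\dot V+\theta w_A .
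\end{equation}
So the energy density is already correct.

Next we allow an arbitrary momentum density. Let $\Phi^I$ be $d$ scalars that define a map from $\mathcal H$ to $\Sigma$, such that $(V,\Phi)$ embeds $\mathcal H$ in $\mathbb R\times\Sigma$. With multipliers $P_I$ we add
\begin{equation}
S_2=\int\epsilon\;P_I\,\ell^a\partial_a\Phi^I .
\end{equation}

The shear stress remains, and by Theorem \ref{nogo} it needs infinitely many fields. Let $(\partial_V,e_I)$ be the frame dual to $(dV,d\Phi^I)$. The matrix $h_{IJ}=q(e_I,e_J)$ is positive definite, and its entries are scalars on $\mathcal H$. For each value of an internal label $s\ge0$, take a positive symmetric matrix of scalars $M_{IJ}$, tied to the geometry at $s=0$:
\begin{equation}\label{bc}
M_{IJ}\big|_{s=0}=h_{IJ}.
\end{equation}
We regard $M$ as a function of $(V,\Phi,s)$ and call it the string. On positive matrices we use Ebin's metric \cite{ebin},
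\begin{equation}
\mathcal G_M(X,Y)=\sqrt{\det M}\;\tr(M^{-1}XM^{-1}Y),
\end{equation}
which is positive definite. The third term is
\begin{equation}\label{S3}
S_3=\frac1{64\pi G}\int dV\,d^d\Phi\int_0^\infty ds\,\big[\mathcal G_M(\partial_VM,\partial_VM)-\mathcal G_M(\partial_sM,\partial_sM)\big].
\end{equation}

The full action is
\begin{equation}\label{S}
S=S_1+S_2+S_3 .
\end{equation}
It is invariant under diffeomorphisms of $\mathcal H$ and relabelings of $\Sigma$, and it contains no parameter of the black hole. We call a solution \emph{absorbing} if no wave travels toward $s=0$ on the initial cut:
\begin{equation}\label{abs}
(\partial_V+\partial_s)M=0\qquad\text{at }v=v_0\text{, for all }s\ge0 .
\end{equation}
For a horizon that is initially stationary, a string at rest satisfies this condition.

\begin{theorem}\label{main}
Let $d\geq1$ and let $(q,\ell)$ be any smooth geometry on $\mathcal H$.

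(a) Every smooth absorbing solution of (\ref{S}) has $T^a{}_b=t^a{}_b$. In the coordinates $x^A=\Phi^A$,
\begin{equation}\label{dict}
\kappa=\frac{\ddot V}{\dot V}-\theta,\qquad
\omega_A=\partial_A\ln\dot V-\theta w_A-K^B{}_Aw_B+8\pi G\,P_A ,
\end{equation}
and these functions satisfy the Raychaudhuri and Damour equations (\ref{RD}).

(b) Every smooth solution $(\kappa,\omega_A)$ of (\ref{RD}) arises in this way from an absorbing solution.
\end{theorem}

The proof is in Appendix \ref{appA}. Thus the scalar theory describes every smooth vacuum horizon, however strongly it is sheared.

The string contributes the stress $-K_{AB}/8\pi G$. This has shear viscosity $1/16\pi G$ and a \emph{positive} bulk viscosity $1/8\pi Gd$. The clock contributes the pressure $(\kappa+\theta)/8\pi G$, which shifts the bulk viscosity by $-1/8\pi G$ when it is expressed through $\kappa$. So the negative $\zeta$ comes from the conservative term $S_1$, and no string field has a wrong-sign kinetic term. The energy of the string is
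\begin{equation}
U=\frac1{64\pi G}\int_0^\infty ds\,\big[\mathcal G_M(\partial_VM,\partial_VM)+\mathcal G_M(\partial_sM,\partial_sM)\big]\ge0 .
\end{equation}
When it is finite, it grows at the rate $\partial_VU=\Omega K_{AB}K^{AB}/(8\pi G\dot V^2)$. The Raychaudhuri equation is then the conservation law $\partial_V(\partial_V\Omega+8\pi GU)=0$.

\subsection{Horizons without shear}

If $\sigma_{AB}=0$, the string can be dropped. Theorem \ref{main} then holds for $S_1+S_2$ by the same proof, with $\ddot V/\dot V=\kappa+(d-1)\theta/d$ and without the $K^B{}_A$ term in (\ref{dict}).

In three spacetime dimensions $S_2$ can be dropped too. Take $\Sigma=S^1$ with $x\sim x+2\pi$. The Lagrangian (\ref{S1}) is unchanged by constant affine maps of $V$, so we may allow
\begin{equation}\label{mono}
V(v,x+2\pi)=k_1V(v,x)+k_2,\qquad k_1>0,
\end{equation}
with constants $k_1$ and $k_2$.

\begin{theorem}\label{three}
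For $d=1$, every smooth solution of the single-field action $S_1$ has $T^a{}_b=t^a{}_b$, with $\kappa=\ddot V/\dot V$ and $\omega_x=\partial_x\ln\dot V-\theta w_x$ satisfying (\ref{RD}). Every smooth solution of (\ref{RD}) arises from a solution $V$ obeying (\ref{mono}).
\end{theorem}

The Raychaudhuri equation in this case is in \cite{eling}. What we add, in Appendix \ref{appC}, is the full tensor, the Damour equation, and the fact that one field covers all solutions.

\subsection{Charged horizons}

Let $A_a$ be the pull-back of a globally defined Maxwell potential, and let $E_a=F_{ab}\ell^b$. In Einstein-Maxwell theory the membrane carries a current $j^a$, and its equations are \cite{damour,price}
\begin{equation}\label{EM}
j^A=\frac{E^A}{4\pi},\qquad \partial_a(\Omega j^a)=0,\qquad \Div_a\,t=F_{ab}j^b .
\end{equation}
Introduce two scalars $\varrho$ and $\psi$, put $\mathcal A_a=A_a+\partial_a\psi$, and add $\int\epsilon\,\varrho\,\ell^a\mathcal A_a$ to the action. Give the string further components $\mathcal B_I$, with $\mathcal B_I|_{s=0}=e_I^a\mathcal A_a$, and add $8G\sqrt{\det M}\,M^{IJ}d\mathcal B_Id\mathcal B_J$ to $\mathcal G$. Theorem \ref{main} then holds with (\ref{EM}) in place of (\ref{RD}), and with $P_A+\varrho\mathcal A_A$ in place of $P_A$. This is checked at the end of Appendix \ref{appA}.

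\section{BTZ black holes and Kerr black holes}

The action has no parameters left to fix, so each black hole is one of its solutions. We give these solutions for non-extremal horizons.

\subsection{BTZ black hole}

The metric is
\begin{equation}
ds^2=-\frac{(r^2-r_+^2)(r^2-r_-^2)}{L^2r^2}\,dv^2+2\,dv\,dr+r^2\Big(d\varphi-\frac{r_+r_-}{Lr^2}\,dv\Big)^2 .
\end{equation}
With the comoving angle $x=\varphi-r_-v/(Lr_+)$, the horizon has $\Omega=r_+$, $\kappa=(r_+^2-r_-^2)/(L^2r_+)$ and $\omega_x=-r_-/L$. The solution of Theorem \ref{three} is
\begin{equation}
\ln V=\kappa v-\frac{r_-}{L}\,x=\frac{r_+}{L^2}\,v-\frac{r_-}{L}\,\varphi .
\end{equation}
The function $-\ln V$ is exactly the zero mode of the boundary scalar used for this black hole in \cite{wang}. The monodromy is $k_1=e^{-2\pi r_-/L}$, $k_2=0$. From (\ref{T1}),
\begin{equation}
p=\frac{\kappa}{8\pi G},\qquad J=\oint\Omega\,T^v{}_x\,dx=\frac{r_+r_-}{4GL},
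\end{equation}
which are the pressure and angular momentum of the black hole.

\subsection{Kerr black hole}

We use ingoing Kerr coordinates $(v,r,\vartheta,\varphi)$ and the comoving angle $x=\varphi-av/(r_+^2+a^2)$. With $\rho_+^2=r_+^2+a^2\cos^2\vartheta$, the horizon data are
\begin{equation}
\gamma=\rho_+^2d\vartheta^2+\frac{(r_+^2+a^2)^2\sin^2\vartheta}{\rho_+^2}\,dx^2,\qquad \kappa=\frac{r_+-r_-}{2(r_+^2+a^2)},
\end{equation}
\begin{equation}
\omega_\vartheta=-\frac{a^2\sin\vartheta\cos\vartheta}{\rho_+^2},\qquad
\omega_x=-\frac{a\sin^2\vartheta}{\rho_+^2}\left[\frac{r_+(r_+^2+a^2)}{\rho_+^2}+\frac{r_+-r_-}{2}\right].
\end{equation}
The corresponding solution of (\ref{S}) is
\begin{equation}\label{kerr}
V=e^{\kappa v},\qquad \Phi=(\vartheta,x),\qquad P_A=\frac{\omega_A}{8\pi G},\qquad M_{AB}=\gamma_{AB}.
\end{equation}
It gives $p=\kappa/8\pi G$ and $J=\oint\Omega\,T^v{}_x\,d\vartheta\,dx=a(r_++r_-)/2G$. The pressure times the true horizon area equals $T_HS_{BH}$, where $T_H=\kappa/2\pi$ and $S_{BH}$ is the Bekenstein-Hawking entropy. Tidal perturbations set the string in motion, and Theorem \ref{main} covers them at any amplitude for which the horizon stays smooth.

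\subsection{Thermal noise}

Incoming waves on the string act as noise. We compute it to linear order about (\ref{kerr}), with $\hbar=1$. Write $M=\gamma\exp(\chi Z)$, where $Z$ is a fixed polarization with $\tr Z=0$ and $\tr Z^2=1$. Then $\chi$ is a free field with Lagrangian $\Omega[(\partial_V\chi)^2-(\partial_s\chi)^2]/64\pi G$ and $\chi|_{s=0}=0$. Hence $\chi=g(V+s,x)-g(V-s,x)$, and the boundary term in (\ref{dS3}) gives the stress $\tau=\tr(ZT)=\dot g/8\pi G$.

In the vacuum of the time $V$,
\begin{equation}
\langle\partial_Vg(V,x)\,\partial_{V'}g(V',x')\rangle=-\frac{8G}{\Omega}\,\frac{\delta(x-x')}{(V-V'-i0)^2}.
\end{equation}
Putting $V=e^{\kappa v}$ turns $\dot V\dot V'/(V-V')^2$ into $\kappa^2/4\sinh^2[\kappa(v-v')/2]$. Therefore
\begin{equation}
\int dv\,e^{i\nu v}\langle\tau(v,x)\tau(0,x')\rangle=\frac{4\eta\,\nu}{1-e^{-\nu/T_H}}\,\frac{\delta(x-x')}{\Omega}.
\end{equation}
This is the fluctuation-dissipation relation for viscosity $\eta$ at the Hawking temperature, of the kind found for horizons in \cite{candelas}. The temperature comes from the solution for the clock and does not appear in the action.

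\section{Conclusion}

We have obtained the full energy-momentum tensor of the black hole membrane from the action (\ref{S}). The clock gives the energy density and the pressure, the labels give the momentum, and the string gives the shear viscosity. The field equations reproduce the Raychaudhuri and Damour equations for every smooth vacuum horizon, and a small extension gives Ohm's law. One scalar suffices in three spacetime dimensions. From four dimensions on, infinitely many fields are necessary.

The results concern smooth portions of horizons in Einstein gravity, and the sign of the viscosity comes from the initial condition (\ref{abs}). Theorem \ref{nogo} is about exact classical solutions. It does not exclude approximate descriptions with finitely many fields, or a viscosity that appears only after quantum or statistical averaging. We have treated quantum fluctuations only at linear order and have not counted microstates.

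\appendix

\section{Proof of Theorem \ref{main}}\label{appA}

\emph{The labels.} The equation of $P_I$ is $\ell^a\partial_a\Phi^I=0$, so we may use $x^A=\Phi^A$ as adapted coordinates. Then
\begin{equation}
\partial_V=\dot V^{-1}\partial_v,\qquad e_A=\partial_A-w_A\partial_v,\qquad h_{AB}=\gamma_{AB},\qquad dV\,d^d\Phi=\dot V\,dv\,d^dx .
\end{equation}

\emph{The string.} Let $\hat\nabla$ be the Levi-Civita connection of $\mathcal G$. Integrating by parts and using (\ref{bc}),
\begin{equation}\label{dS3}
\delta S_3=\frac1{32\pi G}\int dV\,d^d\Phi\left[\mathcal G(\partial_sM,\delta h)\big|_{s=0}-\int_0^\infty ds\,\mathcal G\big(\hat\nabla_V\partial_VM-\hat\nabla_s\partial_sM,\delta M\big)\right].
\end{equation}
The connection has no torsion, so $\hat\nabla_V\partial_sM=\hat\nabla_s\partial_VM$. The string equation can therefore be written as
\begin{equation}
(\hat\nabla_V-\hat\nabla_s)W=0,\qquad W=(\partial_V+\partial_s)M .
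\end{equation}
Thus $W$ is parallel along the lines of constant $V+s$ and $\Phi$. Followed backward in $V$, each such line moves to larger $s$ and reaches the initial cut, where $W=0$ by (\ref{abs}). Hence $W=0$ everywhere, and $\partial_sM=-\partial_Vh$ at $s=0$. Equation (\ref{dS3}) becomes
\begin{equation}\label{fric}
\delta S_3=-\frac1{16\pi G}\int\epsilon\,K^{AB}\delta h_{AB}.
\end{equation}

\emph{The tensor.} Now apply the variation (\ref{Lam}) at fixed $V$, $\Phi$ and $P$. The density $J^a=\Omega\ell^a$ has $\partial_aJ^a=\Omega\theta$, and it changes by $\delta J^v=\Omega\Lambda^A{}_A$ and $\delta J^A=-\Omega\Lambda^A{}_v$. So
\begin{align}
\delta S_1&=\frac1{8\pi G}\int dv\,d^dx\left[\delta J^a\partial_a\ln\dot V-\Omega\theta\,\frac{\delta\ell^a\partial_aV}{\dot V}\right]\nonumber\\
&=\frac1{8\pi G}\int\epsilon\left[\theta\Lambda^v{}_v+\frac{\ddot V}{\dot V}\Lambda^A{}_A-(\partial_A\ln\dot V-\theta w_A)\Lambda^A{}_v\right],
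\end{align}
which is (\ref{T1}). For the other two terms, we use the equation of $P_I$, and $\delta h_{AB}=q(\Lambda e_A,e_B)+q(e_A,\Lambda e_B)$ in (\ref{fric}):
\begin{equation}
\delta S_2=-\int\epsilon\,P_A\Lambda^A{}_v,\qquad
\delta S_3=-\frac1{8\pi G}\int\epsilon\,K^B{}_A\big(\Lambda^A{}_B-w_B\Lambda^A{}_v\big).
\end{equation}
Adding the three terms and comparing with (\ref{Tdef}) gives (\ref{t}), with $\kappa$ and $\omega_A$ as in (\ref{dict}). So far we have used only the equations of $P$ and $M$ and the condition (\ref{abs}).

\emph{The remaining equations.} Let a compactly supported vector field $\xi$ act by Lie derivative on $q,\ell,V,\Phi,P$. The function $h_{IJ}(V,\Phi)$ does not change, so we may keep $M(V,\Phi,s)$ fixed, and $S$ is invariant. The change of $(q,\ell)$ has the form (\ref{Lam}). The matrix $\Lambda^a{}_b$ is $\partial_b\xi^a$, with $\frac12\gamma^{AC}\xi^c\partial_c\gamma_{CB}$ added to its spatial block. Integration by parts gives
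\begin{equation}
\int\epsilon\,T^b{}_a\Lambda^a{}_b=-\int\epsilon\,\xi^a\Div_aT .
\end{equation}
Write the variation of $S$ with respect to $V$ and $\Phi$ as $\int\epsilon\,(\mathcal E_V\delta V+\mathcal E_I\delta\Phi^I)$. When the equations of $P$ and $M$ hold, invariance of $S$ implies
\begin{equation}\label{ward}
\Div_aT=\mathcal E_V\,\partial_aV+\mathcal E_I\,\partial_a\Phi^I .
\end{equation}
Since $(dV,d\Phi^I)$ is a coframe, the equations of $V$ and $\Phi$ hold if and only if $\Div_aT=0$. For $T=t$ this is (\ref{RD}), which proves (a).

\emph{The converse.} Let $(\kappa,\omega_A)$ solve (\ref{RD}). Put $\Phi^A=x^A$, and solve the linear equation $\ddot V=(\kappa+\theta)\dot V$ with $V=0$ and $\dot V=1$ at $v_0$. Then $\dot V>0$ on all of $\mathcal H$. Continue $h(V,x)$ smoothly to $V<0$ as a positive matrix that is independent of $V$ for $V<-1$, and set
\begin{equation}
M(V,x,s)=h(V-s,x).
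\end{equation}
This has $W=0$, so it satisfies the string equation, (\ref{bc}) and (\ref{abs}). It also has finite energy. Define $P_A$ by (\ref{dict}). Then $T=t$, and (\ref{ward}) gives $\mathcal E_V=\mathcal E_I=0$. This proves (b). $\square$

\emph{Charged horizons.} The argument for $W=0$ applies to any target metric, so it covers the enlarged string. The equation of $\varrho$ is $\ell^a\mathcal A_a=0$, and it implies $\partial_V\mathcal B_A=-E_A/\dot V$ at $s=0$. The enlarged metric has no cross terms, so (\ref{fric}) only gains the term $\int\epsilon\,E^A\delta\mathcal B_A/4\pi$. The current, defined by $\delta S=\int\epsilon\,j^a\delta A_a$, is therefore
\begin{equation}
j^a=\varrho\,\ell^a+\frac1{4\pi}E^Ae_A^a .
\end{equation}
This obeys Ohm's law, and the equation of $\psi$ is its conservation. The $\varrho$ term adds $-\varrho\mathcal A_A$ to $T^v{}_A$. Finally, $\mathcal L_\xi A_a=\xi^bF_{ba}+\partial_a(\xi^bA_b)$ adds $F_{ab}j^b$ to the right side of (\ref{ward}). This gives (\ref{EM}). For the converse, solve $\dot\psi=-A_v$, choose $\varrho$ to match $j^v$, and proceed as before.

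\section{Proof of Theorem \ref{nogo}}\label{appB}

The second variation of an action is self-adjoint, while viscosity is not. We show that eliminating finitely many fields cannot remove this mismatch. Let $z=(v,x)$ be coordinates centred at $z_0$, and let $\varphi^1,\dots,\varphi^N$ be the real components of the fields.

\emph{Step 1: one polarization.} Since $d\ge2$, near $z_0$ there is a smooth matrix field $Z^A{}_B$, self-adjoint with respect to $\gamma$, with $\tr Z=0$ and $\tr Z^2=1$. For a function $f$, put $\gamma_f=\gamma\exp(fZ)$. This metric has the same $\Omega$. Because $Z$ commutes with $\exp(fZ)$ and $\tr(Z\dot Z)=0$,
\begin{equation}
\frac{\delta S}{\delta f}=\frac\Omega2\,\tr(ZT),\qquad \tr(Z\gamma_f^{-1}\dot\gamma_f)=\dot f+b,\qquad b=\tr(Z\gamma^{-1}\dot\gamma).
\end{equation}
A solution on $\gamma_f$ that obeys (\ref{law}) therefore gives a solution $u=(f,\varphi)$ of
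\begin{equation}\label{sys}
\mathcal F_0:=\frac{\delta S}{\delta f}+c\,(\dot f+b)=0,\qquad \mathcal F_i:=\frac{\delta S}{\delta\varphi^i}=0,\qquad c=\frac{\eta\Omega}2 .
\end{equation}
The linearization of an Euler-Lagrange expression is formally self-adjoint \cite{olver}. So at any smooth $u$, the linearization of (\ref{sys}) is
\begin{equation}
\mathsf L=H+nn^T\,c\,\partial_v,\qquad H^*=H,\qquad n=(1,0,\dots,0)^T .
\end{equation}

\emph{Step 2: elimination of the fields.} Replace the coefficients of $\mathsf L$ by their Taylor series at $z_0$. Its entries then lie in the ring $\mathcal R$ of differential operators with coefficients in $\mathbb R[[z]]$. The graded ring of $\mathcal R$, for the filtration by order, is a polynomial ring over $\mathbb R[[z]]$. Hence $\mathcal R$ is a left and right Noetherian domain. Such a ring has a division ring of fractions $\mathcal Q$, in which any finite set of elements has a common left denominator \cite{mr}. The formal adjoint is an anti-automorphism of $\mathcal R$, so it extends to $\mathcal Q$.

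Suppose that $X\in\mathcal Q^{N+1}$ satisfies $\mathsf LX=0$. Then $X^*\mathsf LX=0$. Subtracting the adjoint of this equation cancels $H$ and leaves
\begin{equation}
X_0^*\,(2c\,\partial_v+\dot c)\,X_0=0 .
\end{equation}
The middle factor is nonzero because $c(z_0)\ne0$. Since $\mathcal Q$ is a division ring, $X_0=0$.

Thus $n^T$ vanishes on the kernel of $\mathsf L$. By linear algebra over $\mathcal Q$, it is a left linear combination of the rows of $\mathsf L$. Clearing denominators gives a row $Y$ with entries in $\mathcal R$ and a nonzero $R\in\mathcal R$ such that
\begin{equation}\label{elim}
Y\mathsf L=R\,n^T,\qquad\text{that is,}\qquad R\,\delta f=Y\,\mathsf L\,\delta u
\end{equation}
for all formal series $\delta u=(\delta f,\delta\varphi)$.

A nonzero operator does not annihilate every polynomial. So some Taylor coefficient $\lambda(\delta f)$ of $R\,\delta f$ is a nonzero linear functional of a finite jet of $\delta f$. By (\ref{elim}), $\lambda(\delta f)$ is a linear combination of finitely many Taylor coefficients of $\mathsf L\delta u$. If $\lambda(\delta f)\ne0$, then $\mathsf L\delta u=0$ has no smooth solution $\delta\varphi$ near $z_0$. This proves (ii).

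\emph{Step 3: the nonlinear statement.} Let $k$ be the order of (\ref{sys}). For $m\ge k$, the $(m-k)$-jet of $\mathcal F(u)$ at $z_0$ is a smooth function $\mathcal F^{(m)}$ of the $m$-jet of $u$. The differential of this function sends the $m$-jet of $\delta u$ to the $(m-k)$-jet of $\mathsf L\delta u$.

Call a zero of $\mathcal F^{(m)}$ \emph{critical} if the kernel of $d\mathcal F^{(m)}$ there does not project onto the whole space of $m$-jets of $\delta f$. If $u$ is a smooth solution of (\ref{sys}), its $m$-jet is critical for large $m$, because $\lambda$ vanishes on that kernel by Step 2. Let $C_m$ be the set of $m$-jets of $f$ that lie under critical zeros.

We claim that $C_m$ has measure zero. For each subset $J$ of the components of $\mathcal F^{(m)}$, let $\mathcal N_J$ be the set where these components vanish and have independent differentials. It is a smooth manifold. At a critical zero, choose $J$ to be a maximal subset with independent differentials. The tangent space of $\mathcal N_J$ there is the kernel of $d\mathcal F^{(m)}$. So the point is a critical point of the projection from $\mathcal N_J$ to the $m$-jets of $f$. There are finitely many $J$, and Sard's theorem \cite{sard} proves the claim.

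Now take a cutoff function $\beta$, equal to $1$ near $z_0$ and supported in the given neighbourhood, and put
\begin{equation}
f=\varepsilon\,\beta(z)\sum_\alpha a_\alpha\frac{z^\alpha}{\alpha!},
\end{equation}
where $\varepsilon>0$ and the $a_\alpha$ are independent and uniform on $[-1,1]$. Each finite jet of $f$ has an absolutely continuous distribution. With probability one, therefore, the $m$-jet of $f$ lies outside $C_m$ for every $m$. For such an $f$, the system (\ref{sys}) has no smooth solution near $z_0$. Since $f\to0$ in $C^\infty$ as $\varepsilon\to0$, uniformly in the $a_\alpha$, this proves (i). $\square$

\section{Proof of Theorem \ref{three}}\label{appC}

For $d=1$ we have $K^x{}_x=\theta$, and (\ref{RD}) reduces to
\begin{equation}\label{RD1}
\ddot\Omega=\kappa\dot\Omega,\qquad \partial_v(\Omega\,\omega_x)=\Omega\,\partial_x\kappa .
\end{equation}
Equation (\ref{T1}) agrees with (\ref{t}) for $\kappa=\ddot V/\dot V$ and $\omega_x=\omega[V]$, where $\omega[V]=\partial_x\ln\dot V-\theta w_x$.

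The field equation of $S_1$ is $\partial_v(\dot\Omega/\dot V)=0$, which is the first equation of (\ref{RD1}). It implies $\dot\Omega=\beta(x)\dot V$, and so $\Omega\,\omega[V]=\Omega\,\partial_x\ln\dot V-\beta\,\partial_xV$. Differentiating in $v$ gives the second equation.

Conversely, let $(\kappa,\omega_x)$ solve (\ref{RD1}). Choose $V_0$, periodic in $x$, with $\ddot V_0=\kappa\dot V_0$ and $\dot V_0>0$. Then $\Omega=\alpha(x)+\beta(x)V_0$, and $\alpha^2+\beta^2>0$ because $\Omega>0$. Both $\omega_x$ and $\omega[V_0]$ solve the second equation of (\ref{RD1}), so $\Omega(\omega_x-\omega[V_0])$ is a periodic function $y(x)$.

Every $V=c_1(x)V_0+c_2(x)$ with $c_1>0$ solves the field equation with the same $\kappa$, and
\begin{equation}
\Omega\,(\omega[V]-\omega[V_0])=\frac{\alpha c_1'-\beta c_2'}{c_1}.
\end{equation}
We obtain $\omega[V]=\omega_x$ by solving, for $x\in\mathbb R$,
\begin{equation}
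\frac{c_1'}{c_1}=\frac{\alpha y}{\alpha^2+\beta^2},\qquad \frac{c_2'}{c_1}=-\frac{\beta y}{\alpha^2+\beta^2}.
\end{equation}
The right sides are periodic. Hence $c_1(x+2\pi)=k_1c_1(x)$ and $c_2(x+2\pi)=k_1c_2(x)+k_2$ with constants $k_1>0$ and $k_2$, which is (\ref{mono}). $\square$

\end{document}
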